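\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Expanders with property (T) that embed in no group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any expander can be altered, by adding a matching on an arbitrarily small proportion of its vertices, so that no subsequence embeds weakly in any discrete group. The alteration preserves topological property (T) of the coarse groupoid. This gives a Kazhdan projection that obstructs $K$-exactness for a groupoid, but lands in the image of the Baum--Connes assembly map whenever it is carried to a group by a cocycle. The same method shows that the bound on diameter over girth in the embedding theorems of Gromov and Osajda is optimal.
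\end{abstract}

\tableofcontents

\section{Introduction}

Dell'Aiera and Willett \cite{DW} introduced a topological property (T) for \'etale groupoids, and used it to construct Kazhdan projections. In contrast to what happens for infinite groups, these projections can survive in the reduced $C^*$-algebra, where they obstruct exactness and the Baum--Connes conjecture. Central examples are the coarse groupoids of sequences of finite graphs. For these, the property is the geometric property (T) of Willett and Yu \cite{WY2}.

The conjecture matters most for groups, and the passage from graphs to groups relies on the following notion. Let $\Gamma$ be a discrete group, and let $S$ be a finite subset containing the identity. A map $f$ from the vertices of a finite graph $X$ to $\Gamma$ is \emph{$S$-Lipschitz} if $f(x)^{-1}f(y)\in S$ whenever $x$ and $y$ are adjacent. Put
$$
m(f):=\max_{g\in\Gamma}\frac{|f^{-1}(g)|}{|X|}.
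$$
A \emph{weak embedding} of a sequence of graphs $(X_n)$ in $\Gamma$ is a sequence of maps $f_n:X_n\to\Gamma$ that are $S$-Lipschitz for a single $S$ and satisfy $m(f_n)\to0$. A coarse embedding of an expander is a weak embedding, as its fibres have bounded size. Higson, Lafforgue, and Skandalis \cite{HLS} showed that a group with a weakly embedded expander fails the Baum--Connes conjecture with coefficients.

It is thus a basic problem to decide which expanders embed in groups. Gromov \cite{Gr} (see also Arzhantseva and Delzant \cite{AD}) embedded subsequences of expanders that satisfy
\begin{equation}\label{dg}
\girth(X_n)\to\infty\quad\text{and}\quad \diam(X_n)\le A\cdot\girth(X_n)
\end{equation}
for some constant $A$. Osajda \cite{Os} showed that every bounded degree sequence satisfying \eqref{dg} has a subsequence that embeds isometrically in a Cayley graph. Expanders of large girth do not have geometric property (T), and the embedding problem for those that do was raised by Willett and Yu \cite[Section 7]{WY1} and by Baum, Guentner, and Willett \cite[Section 8]{BGW}. Recent work gives further reason to compare graphs with groups: the reduced conjecture fails for groups even without coefficients \cite{OA1}, and the maximal coarse assembly map can fail to be injective for unions of finite graphs \cite{OA2}.

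As far as we know, it has remained possible that \emph{every} expander has a subsequence that embeds weakly in some group. In that case every Kazhdan projection coming from an expander would give a counterexample for a group. Our main result shows that this is false.

\begin{theorem}\label{main}
Let $(Y_n)$ be an expander and let $\epsilon>0$. There are graphs $X_n$, obtained from $Y_n$ by adding a matching on at most $\epsilon|Y_n|$ vertices, and a function $\kappa:\N\to(0,1]$, with the following properties.
\begin{enumerate}[(i)]
\item For all $n$ and $k$, every group $\Gamma$, and every $S$-Lipschitz map $f:X_n\to\Gamma$ with $|S|\le k$, we have $m(f)\ge\kappa(k)$.
\item If $\bigsqcup Y_n$ has geometric property (T), then so does $\bigsqcup X_n$.
\end{enumerate}
In particular, there is an expander with geometric property (T), no subsequence of which embeds weakly or coarsely in any discrete group.
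\end{theorem}

The group in part (i) may depend on $n$. Thus these graphs do not embed weakly in any sequence of bounded degree Cayley graphs, finite or infinite. We deduce in Section \ref{kaz sec} that their Kazhdan projection lands in the image of the assembly map under every transfer to a group by a cocycle.

The second result says that condition \eqref{dg} is exactly the right hypothesis on diameter and girth. This applies to any method of constructing the group.

\begin{theorem}\label{girth}
Let $(Y_n)$ be an expander with $\girth(Y_n)\ge\gamma\log|Y_n|$ for some $\gamma>0$, such as the graphs of \cite{LPS}. There is a constant $C$ for which the following hold.
\begin{enumerate}[(i)]
\item Let $K\ge2$ be an integer. By adding matchings one can obtain an expander $(X_n)$ with girth tending to infinity such that, for all large $n$,
$$
\diam(X_n)\le (C\log K)\cdot\girth(X_n),
$$
and $m(f)\ge|S|^{-C}$ for every $S$-Lipschitz map $f$ from $X_n$ to a group with $|S|\le K$.
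\item Let $\omega_n\to\infty$, however slowly. By adding matchings one can obtain an expander $(X_n)$ with girth tending to infinity and $\diam(X_n)\le\omega_n\cdot\girth(X_n)$ for all large $n$, no subsequence of which embeds weakly in any discrete group.
\end{enumerate}
\end{theorem}

For fixed degree, the constructions of Osajda and of Esperet and Giocanti \cite{EG} use a number of generators exponential in the constant $A$ of \eqref{dg}. Part (i) shows that exponentially many are necessary.

The closest earlier obstruction is a counting argument. A fixed Cayley graph has only exponentially many connected subgraphs of a given size up to translation, so it cannot contain all cubic graphs; see Bonnet, Geniet, Kim, Thomass\'e, and Watrigant \cite{BGKTW}. This does not rule out weak embeddings, which are free to crush small subgraphs. Nor does it apply to a single graph when the group is chosen afterwards. In a related direction, Buss and Kranz \cite{BK} construct \'etale groupoids that do not come from partial actions of groups.

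Our argument counts something different. We join the endpoints of a sample of random walks of length $\ell$. Whether such a walk has its endpoints mapped close together depends only on a labelling of the edges and on the words of length $\ell$ in the group. If $\ell$ is small compared with the logarithm of the number of vertices, there are so few possibilities that one sample is representative for all groups and all maps at once. Hence a map that is Lipschitz on the new edges sends the ends of a typical long walk close together with definite probability, and expansion then forces a large fibre. Kun \cite{Ku} and Fu, Li, and Zhang \cite{FLZ} use random edges and the removal of short cycles to find large girth graphs inside a given space. Our control of the girth is of the same kind, and goes back to Erd\H{o}s \cite{Er}.

We should be clear about what is not proved. We show that geometric property (T) does not suffice for an embedding; we do not address whether some other expander with this property embeds. We also do not decide the question for the congruence quotients of $SL_3(\Z)$ themselves, or whether the maximal assembly map is injective for all groups.

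\subsection*{Outline}

Section \ref{con sec} fixes conventions. Section \ref{rand sec} contains the random construction on which everything else rests. In Section \ref{t sec} we apply it at infinitely many scales and prove Theorem \ref{main}, and in Section \ref{kaz sec} we draw the consequences for Kazhdan projections. Section \ref{girth sec} proves Theorem \ref{girth}, and can be read directly after Section \ref{rand sec}. We collect some open problems in Section \ref{q sec}.

\section{Conventions}\label{con sec}

We first fix notation for graphs, and then recall what property (T) means for their coarse groupoids.

\begin{convention}
Graphs are finite, connected, and without loops or multiple edges, unless we say otherwise. We identify a graph with its vertex set. A \emph{matching} is a set of pairwise disjoint two-element sets of vertices, which need not be edges. Groups are discrete, and representations are unital $*$-representations on Hilbert spaces.
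\end{convention}

Let $Y$ be a graph with all degrees at most $D$ and with Laplacian $\Delta$. Write $\nu$ for the uniform probability measure on $Y$, and take inner products in $L^2(Y,\nu)$. The matrix
$$
P:=1-\tfrac1{2D}\Delta
$$
is symmetric and stochastic, and is a positive operator. Its entry $P(x,y)$ vanishes unless $x$ and $y$ are equal or adjacent. For $0<\rho<1$, we call $Y$ a \emph{$(D,\rho)$-graph} if $P$ has norm at most $\rho$ on the orthogonal complement of the constants. An \emph{expander} is a sequence $(Y_n)$ of $(D,\rho)$-graphs, for fixed $D$ and $\rho$, with $|Y_n|\to\infty$. Adding a matching increases the Laplacian and raises degrees by at most one, so it takes expanders to expanders.

Write $N_r(E)$ for the set of vertices within distance $r$ of $E$. For non-empty subsets $E,F$ of a $(D,\rho)$-graph we have
\begin{equation}\label{mix}
\langle 1_E,P^r1_F\rangle\le\nu(E)\nu(F)+\rho^r\sqrt{\nu(E)\nu(F)}
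\end{equation}
and
\begin{equation}\label{nbhd}
\nu(N_r(E))\ge\frac{\nu(E)}{\nu(E)+\rho^{2r}}.
\end{equation}
The first inequality follows by splitting off the constant part of each function. For the second, $P^r1_E$ is supported in $N_r(E)$, has integral $\nu(E)$, and has squared norm at most $\nu(E)^2+\rho^{2r}\nu(E)$; now apply Cauchy--Schwarz. By \eqref{nbhd}, every ball of radius $r$ has measure more than $1/2$ once $\rho^{2r}<1/|Y|$. Hence
\begin{equation}\label{diam}
\diam(Y)\le2+\frac{\log|Y|}{\log(1/\rho)}.
\end{equation}

Now let $Y=\bigsqcup Y_n$ be a disjoint union of graphs of uniformly bounded degree, with different components at infinite distance. Its coarse groupoid $G(Y)$ is an \'etale groupoid with unit space $\beta Y$ \cite{STY}. The convolution algebra $C_c(G(Y))$ is the $*$-algebra $\C_u[Y]$ of matrices $(a_{xy})_{x,y\in Y}$ with bounded entries and \emph{finite propagation}: there is $R$ such that $a_{xy}=0$ whenever $x$ and $y$ are at distance more than $R$. We regard $\ell^\infty(Y)$ as the diagonal, and put
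$$
\Psi:\C_u[Y]\to\ell^\infty(Y),\qquad \Psi(a)(x):=\sum_y a_{xy}.
$$
A vector $\xi$ in a representation is \emph{constant} if $a\xi=\Psi(a)\xi$ for all $a\in\C_u[Y]$. The next definition is \cite[Definition 3.6]{DW} written out for $G(Y)$. By \cite[Proposition 4.6]{DW} it agrees with the definition in \cite{WY2}.

\begin{definition}\label{t def}
The space $Y$ has \emph{geometric property (T)} if there are $R,c>0$ with the following property. For every representation, and every vector $\xi$ orthogonal to the constant vectors, there is $a\in\C_u[Y]$ of propagation at most $R$, with all absolute row and column sums at most one, such that $\|a\xi-\Psi(a)\xi\|\ge c\|\xi\|$.
\end{definition}

It is convenient to restate this. Partition the edges of $Y$ into finitely many matchings, and let $u_1,\dots,u_d\in\C_u[Y]$ be the permutation matrices that exchange the matched vertices and fix all others.

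\begin{lemma}\label{inv}
A vector is constant if and only if it is fixed by $u_1,\dots,u_d$. The space $Y$ has geometric property (T) if and only if there is $c>0$ such that
$$
\max_i\|u_i\xi-\xi\|\ge c\|\xi\|
$$
for every representation and every $\xi$ orthogonal to the constant vectors.
\end{lemma}

\begin{proof}
Let $a$ have propagation at most $R$. Any two vertices at distance at most $R$ are related by a word $w$ of length at most $R$ in the $u_i$. Assigning each such pair to one such word, we can write $a=\sum_w\phi_ww$ with $\phi_w\in\ell^\infty(Y)$ and $\|\phi_w\|_\infty\le\sup|a_{xy}|$. Then $\Psi(a)=\sum_w\phi_w$, so
$$
\|a\xi-\Psi(a)\xi\|\le\sup|a_{xy}|\cdot R(d+1)^R\max_i\|u_i\xi-\xi\|.
$$
This gives one direction of each statement. For the other, take $a=u_i$ and note that $\Psi(u_i)=1$.
\end{proof}

If $Y$ has geometric property (T), it follows that zero is isolated in the spectrum of $\sum_i(1-u_i)$ in $C^*_{\max}(G(Y))$. The associated spectral projection acts in every representation as the projection onto the constant vectors. It is the \emph{Kazhdan projection} of \cite[Theorem 7.4]{DW}.

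\begin{example}\label{sl3}
Let $Y_n$ be the Cayley graph of $SL_3(\Z/n\Z)$ with respect to the elementary matrices, for $n\ge2$. A representation of $\C_u[Y]$ restricts to a unitary representation of $SL_3(\Z)$. As in the proof above, the invariant vectors for the group are the constant vectors. Since $SL_3(\Z)$ has property (T) \cite{BHV}, the sequence $(Y_n)$ is an expander with geometric property (T); compare \cite{WY2}.
\end{example}

\section{Random matchings}\label{rand sec}

In this section we work with a single $(D,\rho)$-graph $Y$ on $N$ vertices. A \emph{random walk of length $\ell$} means a random sequence $(x_0,\dots,x_\ell)$ in which $x_0$ is uniform and each step is taken according to $P$. Both endpoints are uniformly distributed, and
\begin{equation}\label{ends}
\Pr(x_0=x,\ x_\ell=y)=\frac{P^\ell(x,y)}{N}.
\end{equation}
Here is the main result of the section.

\begin{proposition}\label{key}
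Let $0<\delta\le1/100$ and put $b:=2(D+5)/\delta$. Let $K\ge2$ and $\ell\ge1$ be integers such that
\begin{equation}\label{hyp}
\rho^\ell\le\tfrac18K^{-b-1},\qquad K^\ell\le N,\qquad \delta N\ge1.
\end{equation}
Let $U\subseteq Y$ have at most $N/100$ elements. Then there is a matching $\mathcal M$ on $Y\setminus U$, consisting of non-edges of $Y$, with the following properties, where $X$ is the graph obtained by adding $\mathcal M$ to $Y$.
\begin{enumerate}[(i)]
\item The matching covers at most $4\delta N$ vertices, and matched vertices are at distance at most $\ell$ in $Y$.
\item If $2\le k\le K$, and $f$ is an $S$-Lipschitz map from $X$ to any group with $|S|\le k$, then $m(f)\ge\frac18k^{-b-1}$.
\end{enumerate}
If we are also given a positive integer $g$ with
\begin{equation}\label{ghyp}
(D+1)^g(N^{-1}+\rho^\ell)\le1/25,
\end{equation}
then we can arrange in addition that
\begin{enumerate}[(i)]
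\setcounter{enumi}{2}
\item no edge of $\mathcal M$ lies on a cycle in $X$ of length at most $g$.
\end{enumerate}
\end{proposition}

We need three lemmas. The first says that a map without large fibres usually separates the ends of a long walk.

\begin{lemma}\label{return}
Let $f$ be any map from $Y$ to a group $\Gamma$, and let $S\subseteq\Gamma$ be finite. Then a random walk of length $\ell$ satisfies
$$
\Pr\big(f(x_0)^{-1}f(x_\ell)\in S\big)\le|S|\,\big(m(f)+\rho^\ell\big).
$$
\end{lemma}

\begin{proof}
Put $E_h:=f^{-1}(h)$ for $h\in\Gamma$. For each $s\in S$, lines \eqref{ends} and \eqref{mix} give
\begin{align*}
\Pr\big(f(x_0)^{-1}f(x_\ell)=s\big)&=\sum_{h}\langle1_{E_h},P^\ell1_{E_{hs}}\rangle\\
&\le\sum_h\nu(E_h)\nu(E_{hs})+\rho^\ell\sum_h\sqrt{\nu(E_h)\nu(E_{hs})}.
\end{align*}
The first sum is at most $m(f)$, and the second is at most one by Cauchy--Schwarz. Now sum over $s$.
\end{proof}

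For the rest of the section we assume the hypotheses of Proposition \ref{key}. Put $M:=\lceil\delta N\rceil$, so that $\delta N\le M\le2\delta N$. Choose $M$ independent random walks of length $\ell$, which we call the \emph{sample}.

The next definition records all that we need to know about a group and a map into it.

\begin{definition}\label{test}
A \emph{$k$-test} is a pair $(\alpha,W)$. Here $\alpha$ assigns an element of $\{1,\dots,k\}$ to each ordered pair of equal or adjacent vertices of $Y$, and $W$ is a subset of $\{1,\dots,k\}^\ell$. A walk $(x_0,\dots,x_\ell)$ \emph{passes} the test if
$$
\big(\alpha(x_0,x_1),\dots,\alpha(x_{\ell-1},x_\ell)\big)\in W.
$$
The test is \emph{strict} if a random walk passes it with probability at most $\frac14k^{-b}$.
\end{definition}

\begin{lemma}\label{union}
With probability more than $3/4$, for every $k$ with $2\le k\le K$, every strict $k$-test is passed by fewer than $M/2$ walks of the sample.
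\end{lemma}

\begin{proof}
There are at most $k^{(D+1)N}$ choices of $\alpha$. As $k^\ell\le N$, there are at most $2^N\le k^N$ choices of $W$. So there are at most $k^{(D+2)N}$ tests.

Fix a strict $k$-test. By independence, the probability that at least $M/2$ walks of the sample pass it is at most
$$
2^M\big(\tfrac14k^{-b}\big)^{M/2}=k^{-bM/2}\le k^{-b\delta N/2}=k^{-(D+5)N}.
$$
The total probability of failure is therefore at most $\sum_{k\ge2}k^{-3N}\le\sum_{k\ge2}k^{-3}<1/4$.
\end{proof}

Let $Y^+$ be obtained from $Y$ by adding an edge $e_i$ between the endpoints of the $i$th walk, for each $i$. In $Y^+$ we allow loops and multiple edges, and count these as cycles of length one and two. Call the $i$th walk \emph{bad} if at least one of the following holds:
\begin{enumerate}[(a)]
\item one of its endpoints is in $U$;
\item it shares an endpoint with another walk of the sample;
\item an integer $g$ is given, and $e_i$ lies on a cycle in $Y^+$ of length at most $g$.
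\end{enumerate}
The other walks are \emph{good}.

\begin{lemma}\label{good}
With probability at least $4/5$, at least $M/2$ walks of the sample are good.
\end{lemma}

\begin{proof}
Fix $i$. Since endpoints are uniform, (a) has probability at most $2/100$, and (b) has probability at most $4(M-1)/N\le4\delta\le4/100$.

For (c), we estimate the expected number of cycles of length $r$ through $e_i$. Traverse such a cycle by first crossing $e_i$ from the start of the $i$th walk to its end. Each of the remaining $r-1$ steps crosses either an edge of $Y$, or some $e_j$ in one of two directions. No index $j$ is used twice, and $j\ne i$, so the walks involved are independent. Let $Q$ be the adjacency matrix of $Y$ and put
$$
T:=Q+\frac{2M}{N}P^\ell .
$$
Use \eqref{ends} and the symmetry of $P$, and then enlarge the resulting sum of non-negative terms by allowing repeated indices and vertices. This bounds the expected number of cycles by $N^{-1}\tr(P^\ell T^{r-1})$. Now $\|T\|\le D+1$, and $P^\ell$ is a positive operator of trace at most $1+N\rho^\ell$. Hence
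$$
N^{-1}\tr(P^\ell T^{r-1})\le(D+1)^{r-1}(N^{-1}+\rho^\ell).
$$
Summing over $1\le r\le g$ and using \eqref{ghyp}, we see that (c) has probability at most $4/100$.

The expected number of bad walks is thus at most $M/10$, and the lemma follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix a sample for which the conclusions of Lemmas \ref{union} and \ref{good} both hold. Let $\mathcal M$ consist of the pairs of endpoints of the good walks, omitting those whose endpoints are equal or already adjacent in $Y$. By the definition of a good walk, this is a matching on $Y\setminus U$ that satisfies (i), and also (iii) if $g$ is given. The endpoints of every good walk are equal or adjacent in $X$.

To prove (ii), let $f:X\to\Gamma$ be $S$-Lipschitz with $|S|\le k$. List the elements of $S$ as $s_1,\dots,s_k$, with repetitions if necessary. For vertices $x,y$ that are equal or adjacent in $Y$, choose $\alpha(x,y)$ so that
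$$
s_{\alpha(x,y)}=f(x)^{-1}f(y),
$$
and put
$$
W:=\{(i_1,\dots,i_\ell)\mid s_{i_1}\cdots s_{i_\ell}\in S\}.
$$
The product of the labels along a walk telescopes. So a walk passes the $k$-test $(\alpha,W)$ exactly when $f(x_0)^{-1}f(x_\ell)\in S$.

Every good walk passes, because $f$ is $S$-Lipschitz on $X$. There are at least $M/2$ good walks, so by Lemma \ref{union} the test is not strict. Lemma \ref{return} now gives
$$
\tfrac14k^{-b}<k\big(m(f)+\rho^\ell\big).
$$
Since $\rho^\ell\le\frac18K^{-b-1}\le\frac18k^{-b-1}$, we conclude that $m(f)\ge\frac18k^{-b-1}$.
\end{proof}

\section{Property (T)}\label{t sec}

In this section we prove Theorem \ref{main}. Throughout, $(Y_n)$ is an expander consisting of $(D,\rho)$-graphs, and $Y=\bigsqcup Y_n$. We will apply Proposition \ref{key} once for each possible size of $S$, with rapidly decreasing densities. The lengths in $Y$ of the new edges are then unbounded, so the coarse groupoid changes. The next two lemmas show that the constant vectors do not.

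\begin{lemma}\label{small}
Let $0<\eta\le1/2$, and let $E\subseteq Y$ satisfy $|E\cap Y_n|\le\eta|Y_n|$ for all $n$. Then every constant vector $\xi$ in a representation of $\C_u[Y]$ satisfies
$$
\|1_E\xi\|^2\le4\eta\|\xi\|^2.
$$
\end{lemma}

\begin{proof}
Put $L:=\lfloor1/(2\eta)\rfloor$, so $L\ge1/(4\eta)$, and choose $r$ with $\rho^{2r}\le\eta$. By \eqref{nbhd}, every subset $F$ of $E\cap Y_n$ satisfies
$$
|N_r(F)|\ge\frac{|F|}{2\eta}\ge L|F|.
$$
Apply Hall's marriage theorem to $L$ copies of $E\cap Y_n$, for each $n$. This gives injections $\sigma_1,\dots,\sigma_L:E\to Y$ with disjoint images, each moving points a distance at most $r$.

Let $v_i\in\C_u[Y]$ have entry one at $(\sigma_i(x),x)$ for $x\in E$, and zero elsewhere. Then $v_i^*v_i=1_E$ and $\Psi(v_i)=1_{\sigma_i(E)}$, whence
$$
\|1_E\xi\|=\|v_i\xi\|=\|1_{\sigma_i(E)}\xi\|.
$$
The vectors $1_{\sigma_i(E)}\xi$ are obtained from $\xi$ by mutually orthogonal projections. So $L\|1_E\xi\|^2\le\|\xi\|^2$.
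\end{proof}

\begin{lemma}\label{stable}
Let $X$ be obtained from $Y$ by adding a matching of non-edges $\mathcal M=\bigsqcup_k\mathcal M_k$. Suppose there are numbers $\ell_k$ and $\eta_k$, with $\sum_k\eta_k<\infty$, such that:
\begin{enumerate}[(i)]
\item vertices matched by $\mathcal M_k$ are at distance at most $\ell_k$ in $Y$;
\item $\mathcal M_k$ covers at most $\eta_k|Y_n|$ vertices of $Y_n$, for every $n$.
\end{enumerate}
Then in any representation of $\C_u[X]$, a vector is constant if and only if it is constant for the subalgebra $\C_u[Y]$. In particular, if $Y$ has geometric property (T), then so does $X$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_d$ be as in Lemma \ref{inv} for $Y$, and let $t$ be the permutation matrix associated to $\mathcal M$. Then $u_1,\dots,u_d,t$ play the same role for $X$. It thus suffices to show that a vector $\xi$ that is constant for $\C_u[Y]$ is fixed by $t$.

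Given $J$, write $t=t_J't_J$, where $t_J$ is associated to $\bigcup_{k\le J}\mathcal M_k$ and $t_J'$ to the rest of $\mathcal M$. By (i), $t_J$ belongs to $\C_u[Y]$. As $\Psi(t_J)=1$, it fixes $\xi$. Let $E_J$ be the set of vertices moved by $t_J'$, so that $t_J'-1=(t_J'-1)1_{E_J}$. For large $J$, condition (ii) and Lemma \ref{small} give
$$
\|t\xi-\xi\|=\|t_J'\xi-\xi\|\le2\|1_{E_J}\xi\|\le4\Big(\sum_{k>J}\eta_k\Big)^{1/2}\|\xi\|.
$$
Letting $J$ tend to infinity, we get $t\xi=\xi$.

The two spaces of constant vectors coincide, and hence so do their orthogonal complements. The inequality of Lemma \ref{inv} for $Y$ therefore implies the one for $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon\le1/100$. For each integer $k\ge2$, put
$$
\delta_k:=2^{-k-2}\epsilon\quad\text{and}\quad b_k:=2(D+5)/\delta_k.
$$
Choose $\ell_k$ with $\rho^{\ell_k}\le\frac18k^{-b_k-1}$, and put $N_k:=\max\{k^{\ell_k},1/\delta_k\}$. None of these numbers depends on $n$.

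Fix $n$. Only finitely many $k$ satisfy $N_k\le|Y_n|$. Take these in increasing order. For each, apply Proposition \ref{key} to the graph $Y_n$ with $\delta=\delta_k$, $K=k$, and $\ell=\ell_k$, letting $U$ be the set of vertices covered at earlier steps. We get a matching $\mathcal M_{n,k}$ that covers at most $2^{-k}\epsilon|Y_n|$ vertices. The number of vertices covered so far is always at most $\epsilon|Y_n|\le|Y_n|/100$, so each application is legitimate. For the other values of $k$, let $\mathcal M_{n,k}$ be empty. Define $X_n$ by adding all of these matchings to $Y_n$.

Let $f$ be an $S$-Lipschitz map from $X_n$ to a group, with $|S|\le k$ and $k\ge2$. If $|Y_n|\ge N_k$, then $f$ is in particular $S$-Lipschitz on $Y_n$ with $\mathcal M_{n,k}$ added, so $m(f)\ge\frac18k^{-b_k-1}$. If $|Y_n|<N_k$, then trivially $m(f)\ge1/N_k$. Part (i) therefore holds with
$$
\kappa(k):=\min\big\{\tfrac18k^{-b_k-1},\,1/N_k\big\},
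$$
and with $\kappa(1):=1$, as $f$ is constant when $|S|=1$.

Part (ii) follows from Lemma \ref{stable}, with $\mathcal M_k:=\bigcup_n\mathcal M_{n,k}$ and $\eta_k:=2^{-k}\epsilon$. For the last statement of the theorem, start from Example \ref{sl3}.
\end{proof}

\begin{remark}
A large fibre forces almost all of the graph into a bounded set. Suppose $f:X_n\to\Gamma$ is $S$-Lipschitz with $|S|\le k$, and $f^{-1}(h)$ is a largest fibre. By \eqref{nbhd}, all but a proportion $\rho^{2r}/\kappa(k)$ of the vertices are within distance $r$ of this fibre, and so are mapped into $hS^r$.
\end{remark}

\section{Kazhdan projections}\label{kaz sec}

Throughout this section, $(Y_n)$ is an expander with geometric property (T), and $X=\bigsqcup X_n$ is given by Theorem \ref{main}. Let $p\in C^*_{\max}(G(X))$ be the Kazhdan projection. On $\ell^2(X)$ it acts as the projection onto the functions that are constant on each $X_n$. By \cite[Examples 7.12 and Proposition 7.14]{DW}, its class in the $K$-theory of $C^*_r(G(X))$ shows that $G(X)$ is not inner $K$-exact. Our aim is to show that this obstruction disappears under every cocycle to a group.

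Let $c:G(X)\to\Gamma$ be a continuous homomorphism to a discrete group. It takes finitely many values on the compact closure of the set of edges. Choosing a base point $o_n\in X_n$ and putting $f_n(x):=c(o_n,x)$, we therefore get maps $f_n:X_n\to\Gamma$ that are $S$-Lipschitz for a single finite $S$, with
$$
c(x,y)=f_n(x)^{-1}f_n(y)\quad\text{for all }x,y\in X_n.
$$
Conversely, any such sequence of maps defines a continuous homomorphism. Say that $a\in\C_u[X]$ has \emph{degree $s$} if $c(x,y)=s$ whenever $a_{xy}\ne0$. Every element is a finite sum of homogeneous ones, and the elements whose degree is the identity form the subalgebra $C_c(\ker c)$.

\begin{theorem}\label{kaz}
For every discrete group $\Gamma$ and every continuous homomorphism $c:G(X)\to\Gamma$, the Kazhdan projection is Murray--von Neumann equivalent in $C^*_{\max}(G(X))$ to a projection in the closure of $C_c(\ker c)$.
\end{theorem}

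\begin{proof}
Let $Z_n$ be a largest fibre of $f_n$, and put $Z:=\bigsqcup Z_n$. By Theorem \ref{main}, there is $\kappa>0$ with $|Z_n|\ge\kappa|X_n|$ for all $n$. Choose $r$ with $\rho^{2r}\le\kappa/8$, and let $N_r(Z)$ be the neighbourhood of $Z$ in $Y$. By \eqref{nbhd}, its complement contains at most one eighth of each $Y_n$. Lemma \ref{small} shows that every constant vector $\xi$ satisfies
$$
\|1_{N_r(Z)}\xi\|^2\ge\tfrac12\|\xi\|^2.
$$
The set $N_r(Z)$ is the union of at most $(d+1)^r$ sets $wZ$, where $w$ is a word in the permutations $u_1,\dots,u_d$ associated to $Y$. As $w$ fixes $\xi$, we have $\|1_{wZ}\xi\|=\|1_Z\xi\|$. Hence $\|1_Z\xi\|^2\ge\beta\|\xi\|^2$, where $\beta:=\frac12(d+1)^{-r}$. This holds in every representation, so
$$
p1_Zp\ge\beta p\quad\text{in }C^*_{\max}(G(X)).
$$

Put $a:=1_Zp$. Then $a^*a$ has support projection $p$ and spectrum in $\{0\}\cup[\beta,1]$. The partial isometry in the polar decomposition of $a$ thus belongs to the $C^*$-algebra, and shows that $p$ is equivalent to
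$$
q:=\chi_{[\beta,1]}(aa^*)=\chi_{[\beta,1]}(1_Zp1_Z).
$$
For any $a'\in\C_u[X]$, the matrix $1_Za'1_Z$ is supported on pairs of points in a common $Z_n$. As $f_n$ is constant on $Z_n$, this matrix belongs to $C_c(\ker c)$. By continuity $1_Zp1_Z$ is in the closure of $C_c(\ker c)$, and therefore so is $q$.
\end{proof}

Let $A$ be a $\Gamma$-$C^*$-algebra. Call a $*$-homomorphism
$$
\theta:\C_u[X]\to A\rtimes_{\rm alg}\Gamma
$$
\emph{graded} if it takes elements of degree $s$ into $As$, for each $s\in\Gamma$. Such a map extends to the maximal completions.

\begin{example}\label{hls ex}
The following is a version of the construction by which Higson, Lafforgue, and Skandalis \cite{HLS} move a projection to a group. Let $A$ be the $C^*$-algebra product of the algebras $c_0(\Gamma,\mathcal B(\ell^2(X_n)))$, with $\Gamma$ acting by right translation. For $a$ of degree $s$, put $\theta(a):=\hat as$, where
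$$
\hat a_n(h):=1_{f_n^{-1}(h)}\,a|_{\ell^2(X_n)}.
$$
The identity $1_{f_n^{-1}(h)}a=a1_{f_n^{-1}(hs)}$ shows that this defines a graded $*$-homomorphism.
\end{example}

\begin{corollary}\label{assembly}
For every $\Gamma$, every $c$, every $A$, and every graded $\theta$, the class $[\theta(p)]$ is in the image of the assembly map
$$
K_0^{\rm top}(\Gamma;A)\to K_0(A\rtimes_{\max}\Gamma).
$$
The same therefore holds for its image in the reduced crossed product, or in any intermediate one.
\end{corollary}

\begin{proof}
With $q$ as in Theorem \ref{kaz}, we have $[\theta(p)]=[\theta(q)]$, and $\theta(q)$ lies in $A$ because $\theta$ is graded. The map $K_0(A)\to K_0(A\rtimes_{\max}\Gamma)$ factors through the assembly map, by naturality of assembly for the inclusion of the trivial subgroup.
\end{proof}

\section{Large girth}\label{girth sec}

In this section we prove Theorem \ref{girth}. Here Proposition \ref{key} is used only once in each graph, with walks that are as long as its hypotheses allow.

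\begin{lemma}\label{one}
Given $D$, $\rho$, and $\gamma$, there are positive constants $C_1,C_2,\alpha'$ with the following property. Let $Y$ be a $(D,\rho)$-graph on $N$ vertices with girth at least $\gamma\log N$, and let $K\ge2$ be an integer with
$$
\log N\ge C_1(\log K)^2.
$$
Then one can add a matching to $Y$ to get a graph $X$ with
$$
\girth(X)\ge\alpha'\,\frac{\log N}{\log K},
$$
such that $m(f)\ge|S|^{-C_2}$ for every $S$-Lipschitz map $f$ from $X$ to a group with $|S|\le K$.
\end{lemma}

\begin{proof}
Take $\delta:=1/100$, so $b=200(D+5)$, and put $C_2:=b+4$. Let $\lambda:=\min\{2,1/\rho\}$, and choose $\alpha>0$ with $(D+1)^\alpha\le\lambda^{1/2}$. Define
$$
\ell:=\Big\lfloor\frac{\log N}{\log K}\Big\rfloor\quad\text{and}\quad g:=\lfloor\alpha\ell\rfloor.
$$
Then $2^\ell\le K^\ell\le N$. If $C_1$ is large, we also have
$$
\ell\ge\frac{\log N}{2\log K}\ge\frac{C_1}{2}\log K.
$$
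So if $C_1$ is large enough in terms of $D$ and $\rho$, then $N\ge100$, $g\ge1$,
$$
\rho^\ell\le K^{-b-4}\le\tfrac18K^{-b-1},
$$
and
$$
(D+1)^g(N^{-1}+\rho^\ell)\le2\lambda^{-\ell/2}\le1/25.
$$
Thus \eqref{hyp} and \eqref{ghyp} hold. Let $X$ be given by Proposition \ref{key}, with $U$ empty.

If $2\le|S|\le K$, part (ii) of the proposition with $k=|S|$ gives $m(f)\ge\frac18|S|^{-b-1}\ge|S|^{-C_2}$. If $|S|=1$, then $f$ is constant. By part (iii), a cycle in $X$ either lies in $Y$, or has length at least $g+1>\alpha\ell$. This gives the girth bound with $\alpha':=\min\{\alpha/2,\gamma\log2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
Adding edges does not increase the diameter. By \eqref{diam}, there is thus a constant $C_3$ such that the graphs $X$ of Lemma \ref{one} satisfy
$$
\diam(X)\le C_3\log N\le\frac{C_3}{\alpha'}(\log K)\cdot\girth(X).
$$
Put $C:=\max\{C_2,C_3/\alpha'\}$. For part (i), apply the lemma with the given $K$ to $Y_n$ for all large $n$, and leave the other graphs unchanged.

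For part (ii), choose integers $K_n\to\infty$ so slowly that
$$
C\log K_n\le\omega_n\quad\text{and}\quad C_1(\log K_n)^2\le\log|Y_n|
$$
for all large $n$. Apply the lemma to these $Y_n$ with $K=K_n$. The resulting graphs satisfy $\diam(X_n)\le\omega_n\cdot\girth(X_n)$ and
$$
\girth(X_n)\ge\alpha'\sqrt{C_1\log|Y_n|}\to\infty.
$$
Any fixed finite set $S$ has at most $K_n$ elements for all large $n$. For these $n$, every $S$-Lipschitz map $f$ on $X_n$ has $m(f)\ge|S|^{-C}$. So no subsequence embeds weakly.
\end{proof}

\section{Questions}\label{q sec}

We finish with some problems that our methods leave open.

\begin{enumerate}[(i)]
\item Does some subsequence of the graphs in Example \ref{sl3} embed weakly in a group? Each is itself a Cayley graph of bounded degree, so an obstruction would have to compare different graphs in the sequence, which ours does not.
\item Is there an expander satisfying Theorem \ref{main}(i) that consists of Schreier graphs of a single group with property (T)?
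\item Does Theorem \ref{main} hold with locally compact groups, or vertex-transitive graphs, as targets? The proof of Lemma \ref{union} needs the displacement along a walk to be determined by labels from a finite set.
\item Can the Kazhdan projection of Section \ref{kaz sec} be sent outside the image of the assembly map by a $*$-homomorphism $\C_u[X]\to A\rtimes_{\rm alg}\Gamma$ that is not graded? More broadly, can the failure of injectivity for maximal coarse assembly in \cite{OA2} occur for a group?
\end{enumerate}

\end{document}
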